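\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Fukui-Kurdyka-Paunescu Conjecture without subanalyticity]
{On the Fukui-Kurdyka-Paunescu Conjecture without subanalyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fukui-Kurdyka-Paunescu's Conjecture, Arc-analytic, Bi-Lipschitz homeomorphism, Modulus of continuity, Multiplicity}
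\subjclass[2020]{14B05, 14P15, 32S50 (Primary) 32B20 (Secondary)}

\begin{abstract}
In this paper, we show that every arc-analytic bi-Lipschitz homeomorphism preserves the multiplicity mod 2 of real analytic sets, in any dimension and codimension. This removes the subanalyticity hypothesis from a theorem of Fernandes, Jelonek and Sampaio. More precisely, we prove the following: If $h\colon (X,0)\to(Y,0)$ is an arc-analytic homeomorphism with $\|h(x)\|$ comparable to $\|x\|$, and $h$ is either inner Lipschitz or subanalytic, then $m(X,0)\equiv m(Y,0)$ mod 2. We also prove that the Lipschitz condition is optimal. For every modulus of continuity $\omega$ with $\omega(t)/t\to\infty$ as $t\to0$, we construct an ambient norm-preserving homeomorphism which takes a cone of multiplicity 14 onto a cone of multiplicity 11 and which, together with its inverse, is arc-analytic and has modulus of continuity $\omega$.
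\end{abstract}

\maketitle

\section{Introduction}

The study of the invariance of the multiplicity goes back to a problem raised by Zariski in \cite{Zariski}:

\begin{conjecture}[Zariski's Multiplicity Conjecture]
Two reduced complex hypersurface germs in $(\C^n,0)$ which correspond under a homeomorphism of $(\C^n,0)$ have equal multiplicities.
\end{conjecture}

Counterexamples were recently announced in \cite{OpenAI}. Over the reals, a line and a cusp already show that even the parity of the multiplicity is not topological. Fukui, Kurdyka and Paunescu \cite[Conjecture 3.3]{FKP} proposed a real counterpart, which in the formulation of \cite{FJS} amounts to the following:

\begin{conjecture}[Fukui-Kurdyka-Paunescu's Conjecture]\label{fkp}
If a subanalytic, arc-analytic and bi-Lipschitz homeomorphism of $(\R^n,0)$ takes an irreducible real analytic germ $X$ onto another one $Y$, then $m(X,0)\equiv m(Y,0)\bmod 2$.
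\end{conjecture}

The case of curves is due to Risler \cite{Risler} and to Fukui, Kurdyka and Paunescu \cite{FKP}. Valette \cite{Valette} treated hypersurfaces, and Sampaio \cite{S-blow} extended the hypersurface case to arc-analytic blow-spherical homeomorphisms. In any codimension, Sampaio \cite{S-diff} proved the invariance under ambient homeomorphisms which are differentiable at the origin together with their inverses. Conjecture \ref{fkp} was settled by Fernandes, Jelonek and Sampaio \cite{FJS}, whose theorem applies to all subanalytic arc-analytic bi-Lipschitz homeomorphisms $(X,0)\to(Y,0)$, ambient or not. The same authors showed in \cite{FJS2} that arc-analyticity cannot be omitted when $\dim X\ge3$. They also report there on recent work of Sampaio, according to which the bi-Lipschitz condition alone suffices for surfaces and for hypersurfaces in $\R^4$.

In this paper, we determine the role of the other two hypotheses. We prove that subanalyticity is superfluous: \emph{every arc-analytic bi-Lipschitz homeomorphism preserves the multiplicity mod 2}. In fact, let $h\colon(X,0)\to(Y,0)$ be an arc-analytic homeomorphism which is only semi-bi-Lipschitz, i.e., $\|h(x)\|$ is comparable to $\|x\|$. We show that $m(X,0)\equiv m(Y,0)\bmod2$ as soon as $h$ is \emph{either} inner Lipschitz \emph{or} subanalytic (see Theorem \ref{main}). Each alternative contains the theorem of \cite{FJS}, and neither requires $h^{-1}$ to be Lipschitz. The method also covers quasisymmetric and blow-spherical homeomorphisms (see Corollary \ref{qs}) and gives a global version (see Corollary \ref{global}). Unlike the proof in \cite{FJS}, it does not use a mapping between the tangent cones, which need not exist here.

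This suggests that every arc-analytic semi-bi-Lipschitz homeomorphism should preserve the multiplicity mod 2. We disprove this, even for ambient homeomorphisms which preserve the norm and have an arc-analytic inverse (see Theorem \ref{sharp}). In our example, $h$ and $h^{-1}$ can have any prescribed modulus of continuity $\omega$ with $\omega(t)/t\to\infty$, for instance $t\log\log(1/t)$. Thus a modulus of continuity $\omega$ guarantees the invariance if and only if $\liminf_{t\to0}\omega(t)/t<\infty$ (see Corollary \ref{iff}).

\section{Preliminaries}

Throughout, $(X,0)\subset(\R^n,0)$ and $(Y,0)\subset(\R^m,0)$ are germs of real analytic sets, not necessarily irreducible or pure dimensional, and $d=\dim X\ge1$. Conditions on germs are required near the origin only. Homology and cohomology have coefficients in $\mathbb Z/2$.

\subsection{Lipschitz and arc-analytic mappings}

An {\bf arc} in $X$ is a non-constant analytic germ $\gamma\colon(\R,0)\to(X,0)$. If $\gamma(t)=t^kc(t)$ with $c(0)\ne0$, we write $\ord\gamma=k$.

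\begin{definition}
Let $h\colon(X,0)\to(Y,0)$ be continuous.
\begin{itemize}
\item We call $h$ {\bf arc-analytic} if $h\circ\gamma$ is analytic for every analytic mapping $\gamma\colon(-1,1)\to X$.
\item We call $h$ {\bf semi-bi-Lipschitz} if it is a homeomorphism and $\|x\|/C\le\|h(x)\|\le C\|x\|$ for some $C>0$.
\item We call $h$ {\bf inner Lipschitz} if there is $C>0$ such that $\|h(x)-h(y)\|\le Cl$ whenever $x$ and $y$ are joined by a path of length $l$ in $X$.
\item A non-decreasing function $\omega\colon(0,\infty)\to(0,\infty)$ is a {\bf modulus of continuity} of $h$ if $\|h(x)-h(y)\|\le\omega(\|x-y\|)$ for $x\ne y$.
\end{itemize}
\end{definition}

A bi-Lipschitz homeomorphism is both semi-bi-Lipschitz and inner Lipschitz. The next two conditions involve only the direction of $h(x)$.

\begin{definition}
Let $h\colon(X,0)\to(\R^m,0)$ be continuous with $h^{-1}(0)=\{0\}$, and put $\hat h=h/\|h\|$.
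\begin{itemize}
\item We call $h$ {\bf odd along arcs} if, for every arc $\gamma$ in $X$, the vector $(\sgn t)^{\ord\gamma}\,\hat h(\gamma(t))$ has a two-sided limit as $t\to0$.
\item We call $h$ {\bf angularly equicontinuous} if for every $\eta>0$ there is $\delta>0$ such that $\|\hat h(x)-\hat h(y)\|<\eta$ whenever $0<\|x\|<\delta$ and $x,y$ are joined by a path in $X$ of length at most $\delta\|x\|$.
\end{itemize}
\end{definition}

\begin{remark}\label{basic}
{\rm An arc-analytic $h$ is odd along arcs if and only if $\ord(h\circ\gamma)\equiv\ord\gamma\bmod2$ for all arcs $\gamma$. This holds if $h$ is semi-bi-Lipschitz, since then the two orders are equal. Moreover,
\begin{equation}\label{angle}
\|\hat h(x)-\hat h(y)\|\le 2\,\|h(x)-h(y)\|/\|h(x)\|,
\end{equation}
so an inner Lipschitz semi-bi-Lipschitz homeomorphism is angularly equicontinuous.}
\end{remark}

\subsection{Multiplicity and degree mod 2}

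The multiplicity $m(X,0)$ is that of the complexification $X_\C$ of the germ $X$. By Borel and Haefliger \cite{BH}, the sum of the $d$-simplices of a triangulation of $X$ is a locally finite cycle mod 2. Its Borel-Moore class is the only one whose local class is non-zero at some interior point of each $d$-simplex. We denote its image in $H_d(X,X\setminus0)$ by $[X]$.

\begin{definition}
The {\bf degree mod 2} of a continuous germ $G\colon(X,0)\to(\R^d,0)$ with $G^{-1}(0)=\{0\}$ is
$$\deg_2G:=G_*[X]\in H_d(\R^d,\R^d\setminus0)=\mathbb Z/2.$$
\end{definition}

\begin{lemma}\label{degree}
\begin{itemize}
\item[(a)] For a generic linear mapping $\pi\colon\R^n\to\R^d$, we have $\|\pi(x)\|\ge c\|x\|$ on $X$ for some $c>0$, and $\deg_2(\pi|_X)\equiv m(X,0)\bmod2$.
\item[(b)] If $h\colon(X,0)\to(Y,0)$ is a homeomorphism, then $h_*[X]=[Y]$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is well known (see \cite[Section 2]{FJS}). Outside a proper algebraic set of mappings $\pi$, the complexified kernel meets the tangent cone of $X_\C$ only at $0$, which gives the inequality. Then the fibre of $\pi|_{X_\C}$ over a small generic real point consists of $m(X,0)$ simple points, and the non-real ones come in conjugate pairs.

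For (b), note that $\dim Y=d$ and that an open $d$-simplex does not embed in a complex of dimension $d-1$. Hence each open $d$-simplex of $Y$ contains the image of an interior point of a $d$-simplex of $X$. The image of the fundamental cycle of $X$ has a non-zero local class at such a point.
\end{proof}

\subsection{Analytic approximation}

We need three classical facts about a Hausdorff, second countable real analytic manifold $W$. It has a proper analytic embedding in a Euclidean space \cite{Grauert}. Coherent analytic sheaves on $W$ have no higher cohomology \cite{Cartan,Grauert}. Finally, analytic functions are dense among the smooth ones in the strong (Whitney) $C^1$ topology \cite[Chapter 2, Section 5]{Hirsch}.

\begin{lemma}\label{approx}
Let $\tau$ be an analytic function on $W$ with nowhere dense zero set, and let $f$ be a smooth function which is analytic near $\tau^{-1}(0)$. Then there are smooth functions $g$, arbitrarily small in the strong $C^1$ topology, such that $f+\tau g$ is analytic.
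\end{lemma}

\begin{proof}
The function $f$ defines a section of $\mathcal O_W/\tau\mathcal O_W$, which lifts to an analytic function $f_1$ on $W$. So $f_1-f=\tau g_1$ with $g_1$ smooth. Take $g=g_1-g_2$, where $g_2$ is an analytic approximation of $g_1$.
\end{proof}

\section{Mappings which are odd along arcs}

The two results of this section are versions, for analytic germs, of Borsuk's theorem that an odd mapping of a sphere has odd degree. For cones with smooth link, the characteristic class used in the first proof appears in \cite[Remark 2.6]{FJS2}.

\begin{theorem}\label{equi}
Let $G\colon(X,0)\to(\R^d,0)$ be continuous with $G^{-1}(0)=\{0\}$. If $G$ is odd along arcs and angularly equicontinuous, then $\deg_2G\equiv m(X,0)\bmod2$.
\end{theorem}

\begin{proof}
We resolve the singularities of $X$ and principalize the ideal of the origin \cite{Hironaka,BM97}. For a small representative of $X$, this gives an analytic manifold $M$ of pure dimension $d$ and a proper analytic mapping $\sigma\colon M\to X$ with two properties. First, $\sigma$ is an isomorphism over the complement of an analytic subset of dimension less than $d$. Second, each point of the compact set $E=\sigma^{-1}(0)$ is the centre of a coordinate cube in which
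$$\sigma(t)=\mu(t)a(t),\qquad \mu(t)=t_1^{n_1}\cdots t_k^{n_k},$$
where $k\ge 1$, all $n_i\ge1$, and $a$ is analytic and nowhere zero. By the first property, the fundamental class $[M]\in H_d(M,M\setminus E)$ satisfies $\sigma_*[M]=[X]$. By the second, the lines $\R\sigma(p)$, $p\notin E$, extend to a line bundle $\ell\subset M\times\R^n$, of which $\sigma$ is a section.

\begin{claim}\label{limit}
In each such cube, the mapping $v(t)=\sgn(\mu(t))\,\hat G(\sigma(t))$, defined for $\mu(t)\ne0$, has a limit as $t\to0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{limit}]
Let $e=(e_1,\dots,e_k,0,\dots,0)$ with $e_i=\pm1$, and let $O_e$ be the orthant $\{e_it_i>0,\ i\le k\}$. Since $G$ is odd along the arc $s\mapsto\sigma(se)$, the limit $v_e=\lim_{s\to0^+}v(se)$ exists.

Given $t\in O_e$, define $s>0$ by $s^{n_1+\dots+n_k}=|\mu(t)|$, so that $s\le\max|t_i|$. Join $t$ to $se$ by the path $c\colon[0,1]\to O_e$ with
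$$c_i(\lambda)=e_i|t_i|^{1-\lambda}s^\lambda\quad(i\le k),\qquad c_i(\lambda)=(1-\lambda)t_i\quad(i>k).$$
Its coordinates are monotone, so its length is at most $d\|t\|$. Since $\mu$ is constant along $c$, the length of $\sigma\circ c$ is $O(\|t\|\,|\mu(t)|)=O(\|t\|\,\|\sigma(t)\|)$. By angular equicontinuity, $v(t)-v(se)\to0$. Hence $v(t)\to v_e$ as $t\to0$ in $O_e$.

Given two orthants $O_e$ and $O_{e'}$, put $t_i(s)=e_is^2$ if $e_i=e_i'$, and $t_i(s)=e_is$ otherwise. Then $t(s)\in O_e$ for $s>0$ and $t(s)\in O_{e'}$ for $s<0$. Moreover, $\mu(t(s))=\pm s^j$, where $j$ is the order of the arc $\sigma(t(s))$. Since $G$ is odd along this arc, $v_e=v_{e'}$.
\end{proof}

For $p\notin E$, let $B(p)\colon\ell_p\to\R^d$ be the linear isometric embedding which sends $\sigma(p)$ to $\|\sigma(p)\|\,\hat G(\sigma(p))$. In a cube as above, it sends $a/\|a\|$ to $v$. By Claim \ref{limit}, $B$ has a limit at every point of $E$. So it extends to a continuous mapping $B\colon\ell\to\R^d$ which is linear and injective on each fibre.

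\begin{claim}\label{thom}
Let $o$ generate $H^d(\R^d,\R^d\setminus0)$. The class $A^*o\in H^d(\ell,\ell\setminus M)$ is the same for all continuous $A\colon\ell\to\R^d$ which are linear and injective on each fibre.
\end{claim}

\begin{proof}[Proof of Claim \ref{thom}]
Let $\mathcal T$ be the tautological line bundle over $\PP^{d-1}(\R)$. Then $A$ is a bundle map $\ell\to\mathcal T$ followed by the blowing-down $\mathcal T\to\R^d$. The latter is proper and has degree one. So it pulls $o$ back to the non-zero element of $H^d(\mathcal T,\mathcal T\setminus\PP^{d-1}(\R))$. By the Thom isomorphism, this element is $U_{\mathcal T}\smile w_1(\mathcal T)^{d-1}$, where $U$ denotes the Thom class. By naturality, $A^*o=U_\ell\smile w_1(\ell)^{d-1}$.
\end{proof}

The mappings $G\circ\sigma$ and $B\circ\sigma$ vanish on $E$ and are positive multiples of each other elsewhere. Hence they are homotopic as mappings $(M,M\setminus E)\to(\R^d,\R^d\setminus0)$. A projection $\pi$ as in Lemma \ref{degree} satisfies $\|\pi(w)\|\ge c\|w\|$ on every fibre of $\ell$, by continuity. Applying Claim \ref{thom} to $B$ and $\pi$, we obtain
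$$\deg_2G=\langle(B\circ\sigma)^*o,[M]\rangle=\langle(\pi\circ\sigma)^*o,[M]\rangle=\deg_2(\pi|_X),$$
and Lemma \ref{degree} finishes the proof.
\end{proof}

A subanalytic mapping need not be angularly equicontinuous. For such mappings we use instead the classical pairing of the half-branches of a real analytic curve, which is also an ingredient of \cite{FJS}.

\begin{theorem}\label{suban}
Let $G\colon(X,0)\to(\R^d,0)$ be continuous with $G^{-1}(0)=\{0\}$. If $G$ is odd along arcs, arc-analytic and subanalytic, then $\deg_2G\equiv m(X,0)\bmod2$.
\end{theorem}

\begin{proof}
Take a finite subanalytic stratification of $X\setminus0$ in a small ball such that $G$ is analytic on each stratum. For a linear mapping $\pi\colon\R^n\to\R^d$, put
$$H_\pi(x,s)=(1-s)G(x)+s\pi(x).$$
For $x\ne0$ and $s>0$, the mapping $\pi\mapsto H_\pi(x,s)$ is a submersion. By parametric transversality, we can fix $\pi$ as in Lemma \ref{degree} such that $0$ is a regular value of $H_\pi$ on $S\times(0,1)$ for every stratum $S$. The zeros of $H_\pi$ then form a subanalytic curve over the $d$-dimensional strata and a finite set over the others. They project bijectively onto the subanalytic set
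$$\Gamma=\{x\in X\setminus0;\ G(x)=-\lambda\pi(x)\text{ for some }\lambda>0\},$$
which has dimension at most one.

For small $\varepsilon>0$, let $L=X\cap\{\|x\|=\varepsilon\}$. The number $\varepsilon$ is a regular value of $\|x\|$ on the strata and on the curve of zeros. Hence the zeros of $H_\pi$ on $L\times[0,1]$ are non-degenerate and lie over the $d$-dimensional strata. Since $L$ is a cycle representing $\partial[X]$, their number is $\deg_2G+\deg_2(\pi|_X)$ mod 2. This number is also the number of half-branches of $\Gamma$ at $0$, and it remains to show that it is even.

A subanalytic curve is semianalytic \cite[Theorem 6.1]{BM88}. So each half-branch of $\Gamma$ is one of the two half-branches of a unique irreducible real analytic curve germ. This germ is the image of an injective arc $\gamma$ (cf. \cite[Lemma 3.3]{Milnor}), and we may assume $\gamma(t)\in\Gamma$ for $t>0$. By analytic continuation, $\gamma$ lies in $X$. The function
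$$\lambda(t)=-\langle G(\gamma(t)),\pi(\gamma(t))\rangle/\|\pi(\gamma(t))\|^2$$
is meromorphic, and it is positive for $t>0$. The identity $G\circ\gamma=-\lambda\cdot(\pi\circ\gamma)$ holds for $t>0$, hence for all small $t\ne0$. Thus $\ord\lambda=\ord(G\circ\gamma)-\ord\gamma$, which is even by Remark \ref{basic}. So $\lambda(t)>0$ also for $t<0$, and the other half-branch of $\gamma$ lies in $\Gamma$ too. Therefore, the half-branches of $\Gamma$ come in pairs.
\end{proof}

\section{Fukui-Kurdyka-Paunescu's Conjecture without subanalyticity}

We begin with an example which explains the semi-bi-Lipschitz hypothesis.

\begin{example}
The mapping $t\mapsto(t^2,t^3)$ is a polynomial homeomorphism from a line onto a curve of multiplicity $2$. So the lower bound on $\|h(x)\|$ cannot be omitted below. On the other hand, $(x,y)\mapsto(x,xy)$ is a semi-bi-Lipschitz homeomorphism from $\{y^2=x^3\}$ onto $\{y^2=x^5\}$. It satisfies both alternatives of the next theorem, although these curves are not bi-Lipschitz homeomorphic.
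\end{example}

\begin{theorem}\label{main}
Let $(X,0)\subset(\R^n,0)$ and $(Y,0)\subset(\R^m,0)$ be real analytic germs and let $h\colon(X,0)\to(Y,0)$ be an arc-analytic semi-bi-Lipschitz homeomorphism. If $h$ is inner Lipschitz or subanalytic, then
$$m(X,0)\equiv m(Y,0)\bmod2.$$
In particular, every arc-analytic bi-Lipschitz homeomorphism preserves the multiplicity mod $2$.
\end{theorem}

By Remark \ref{basic}, this is a special case of the following result.

\begin{theorem}\label{general}
Let $h\colon(X,0)\to(Y,0)$ be a homeomorphism which is odd along arcs. Assume that
\begin{itemize}
\item[(a)] $h$ is angularly equicontinuous, or
\item[(b)] $h$ is arc-analytic and subanalytic.
\end{itemize}
Then $m(X,0)\equiv m(Y,0)\bmod2$.
\end{theorem}

\begin{proof}
Choose $\pi\colon\R^m\to\R^d$ as in Lemma \ref{degree} for $Y$, and put $G=\pi\circ h$. Then $\hat G=\hat\pi\circ\hat h$. The values of $\hat h$ lie in $\{w\in\Sp^{m-1};\ \|\pi(w)\|\ge c\}$, where $\hat\pi$ is odd and Lipschitz. So $G$ is odd along arcs, and it inherits (a) or (b). By Theorem \ref{equi} or Theorem \ref{suban}, $\deg_2G\equiv m(X,0)$. By Lemma \ref{degree}, $\deg_2G=\deg_2(\pi|_Y)\equiv m(Y,0)$.
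\end{proof}

Case (a) applies when $h(x)=Ax+o(\|x\|)$ with $A$ linear and injective, so it also contains the real Gau-Lipman theorem of \cite{S-diff}. We give two more applications.

A homeomorphism $h$ is {\bf quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $\|x-y\|\le t\|x-z\|$ implies $\|h(x)-h(y)\|\le\eta(t)\|h(x)-h(z)\|$. Its inverse is then quasisymmetric as well. Let $X'$ be the closure of $\{(x/\|x\|,\|x\|);\ x\in X\setminus0\}$, and define $Y'$ in the same way. Following \cite{S-blow}, $h$ is {\bf blow-spherical} if it induces a homeomorphism $X'\to Y'$.

\begin{corollary}\label{qs}
If $h\colon(X,0)\to(Y,0)$ is an arc-analytic homeomorphism which is quasisymmetric or blow-spherical, then $m(X,0)\equiv m(Y,0)\bmod2$.
\end{corollary}

\begin{proof}
In the first case, angular equicontinuity follows from \eqref{angle} and the definition with $z=0$. In the second, it follows from uniform continuity on a compact neighbourhood of the boundary of $X'$. An arc $\gamma$ has even order if and only if $\|\gamma(t)-\gamma(-t)\|=o(\|\gamma(t)\|)$, and also if and only if its two halves have the same limit direction. The first property is preserved by quasisymmetric homeomorphisms and their inverses, and the second by blow-spherical ones and their inverses. So $h$ is odd along arcs, and Theorem \ref{general} applies.
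\end{proof}

\subsection{On the global version}

As in \cite{FJS}, a mapping $h\colon A\to B$ between real algebraic sets is {\bf arc-analytic at $\overline A$} if $h\circ\gamma$ is meromorphic for every meromorphic germ $\gamma$ at $0\in\R$ with $\gamma(t)\in A$ for $t\ne0$. The next result was proved there for semialgebraic semi-bi-Lipschitz $h$.

\begin{corollary}\label{global}
Let $h\colon A\to B$ be a bi-Lipschitz homeomorphism between real algebraic sets of dimension $d\ge1$. If $h$ is arc-analytic at $\overline A$, then $\deg(A)\equiv\deg(B)\bmod2$.
\end{corollary}

\begin{proof}
As in Lemma \ref{degree}, $\deg(A)$ is congruent to the degree mod 2 of a generic $\hat\pi$ on the $(d-1)$-cycle $A\cap\{\|x\|=R\}$, for large $R$. If $A$ has dimension less than $d$ outside a compact set, so does $B$, and both degrees are even.

Otherwise, let $\iota(x)=x/\|x\|^2$ and consider the algebraic sets $X=\iota(A\setminus0)\cup\{0\}$ and $Y=\iota(B\setminus0)\cup\{0\}$. Since $\iota$ preserves directions, $\deg(A)\equiv m(X,0)$ and $\deg(B)\equiv m(Y,0)$. The homeomorphism $\iota h\iota\colon(X,0)\to(Y,0)$ is odd along arcs, because $\iota\gamma$ and $h\iota\gamma$ have poles of the same order for every arc $\gamma$. It is angularly equicontinuous by \eqref{angle} and the identity $\|\iota(x)-\iota(y)\|/\|\iota(y)\|=\|x-y\|/\|x\|$. Now apply Theorem \ref{general}.
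\end{proof}

\section{Optimality of the Lipschitz condition}

\begin{theorem}\label{sharp}
There are irreducible $3$-dimensional real algebraic cones $X,Y\subset\R^{24}$ with isolated singularities, with $m(X,0)=14$ and $m(Y,0)=11$, which have the following property. For every non-decreasing $\omega$ with $\lim_{t\to0^+}\omega(t)/t=\infty$, there is a homeomorphism $h\colon(\R^{24},0)\to(\R^{24},0)$ such that
\begin{itemize}
\item[(a)] $h(X)=Y$ and $\|h(x)\|=\|x\|$;
\item[(b)] $h$ and $h^{-1}$ are arc-analytic, and they are analytic outside the origin;
\item[(c)] $\omega$ is a modulus of continuity of $h$ and of $h^{-1}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{iff}
Let $\omega\colon(0,\infty)\to(0,\infty)$ be non-decreasing. The multiplicity mod $2$ is invariant under all arc-analytic semi-bi-Lipschitz homeomorphisms with modulus of continuity $\omega$ if and only if $\liminf_{t\to0^+}\omega(t)/t<\infty$.
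\end{corollary}

\begin{proof}
The condition is necessary by Theorem \ref{sharp}. Conversely, let $\omega(t_j)\le Ct_j$ with $t_j\to0$. Cutting a path of length $l$ from $x$ to $y$ into pieces of length at most $t_j$, we get $\|h(x)-h(y)\|\le C(l+t_j)$. So $h$ is inner Lipschitz, and Theorem \ref{main} applies.
\end{proof}

The homeomorphism of Theorem \ref{sharp} will be a perturbation of $r\theta\mapsto r\Phi_{s(r)}(\theta)$. Here $\Phi_s$ is a family of diffeomorphisms of the unit sphere which converges pointwise to a discontinuous odd bijection, and $s(r)$ tends to infinity very slowly as $r\to0$. We first construct a function which makes the perturbation possible, and then the family $\Phi_s$.

\subsection{An auxiliary function}

The idea of producing non-subanalytic arc-analytic functions by infinitely many blowings-up comes from Bierstone, Milman and Parusi\'nski \cite{BMP} and Kurdyka \cite{Kurdyka}. We need a version with estimates.

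\begin{lemma}\label{b}
There is an analytic function $b\colon\R^2\setminus0\to[0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] Let $u(t)$, $v(t)$ and $w(t,\zeta)$ be analytic germs at the origin, where $\zeta\in\R^p$, with $v\not\equiv0$ and $v(0)=w(0,0)=0$. Then $b(u+vw,v)$, defined for $t\ne0$, extends analytically to a neighbourhood of $(t,\zeta)=(0,0)$.
\item[(ii)] For every $R$ there is an integer $k\ge1$ such that on $\{b(u,v)\le R\}$ we have $|v|\,\|\nabla b\|\le k$, and either $|u|\ge1/k$ or $|u|^k\le k|v|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Sigma_0=\R^2$ and $p_0=0$. Let $\Sigma_{j+1}$ be the blowing-up of $\Sigma_j$ at $p_j$, and let $p_{j+1}$ be the point of the strict transform of $\{v=0\}$ over $p_j$. The increasing union $\Sigma=\bigcup_j(\Sigma_j\setminus\{p_j\})$ is a Hausdorff, second countable analytic surface containing $\R^2\setminus0$. It is covered by $\{u\ne0\}$ and by charts $U_j\cong\R^2$, $j\ge0$, with coordinates
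$$\xi=u^{j+1}/v,\qquad\eta=v/u^j.$$
Let $b$ be the squared norm of a proper analytic embedding of $\Sigma$ in a Euclidean space.

(i) This is clear if $u(0)\ne0$. If $\ord u>\ord v$ (or $u\equiv0$), then $(u+vw,v)$ has the analytic coordinates $(u/v+w,v)$ in $U_0$. Otherwise, $u+vw$ is $u$ times a unit. Its coordinates in $U_j$ are then analytic if $j\ord u\le\ord v<(j+1)\ord u$.

(ii) The compact set $\{b\le R\}\subset\Sigma$ is covered by compact subsets of finitely many charts. On a compact subset of $\{u\ne0\}$ the assertions are clear. On a compact subset of $U_j$ we have $|u|^{j+1}=|\xi v|\le C|v|$. There $v\nabla b$ is bounded too, because the vector fields
$$v\partial_v=\eta\partial_\eta-\xi\partial_\xi,\qquad v\partial_u=(j+1)(\xi\eta)^j\partial_\xi-j\xi^{j-1}\eta^{j+1}\partial_\eta$$
are analytic on $U_j$.
\end{proof}

\begin{remark}
{\rm The lemma also gives arc-analytic bi-Lipschitz homeomorphisms which are not subanalytic. Let $f$ be a bounded analytic function on $\R$ which changes sign infinitely often at $+\infty$, and put $g(u,v)=v^2f(b(u,v))$, $g(0)=0$. By (i), $g$ is arc-analytic. By (ii), it is Lipschitz near $0$ if $f'$ decays fast enough. It is not subanalytic, since $b(u,0)\to\infty$ as $u\to0$. Now take $(u,v,z)\mapsto(u,v,z+g(u,v))$.}
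\end{remark}

\subsection{Stabilizing families}

We call a set $V$ symmetric if $-V=V$. A Nash mapping is an analytic semialgebraic mapping.

\begin{definition}
Let $V\subset\R^n$ be a symmetric Nash submanifold. A smooth family $f_s\colon V\to\R^p$, $s\ge1$, {\bf stabilizes} if there are a finite partition of $V$ into symmetric semialgebraic sets $S$, and odd Nash mappings $f_S$ on neighbourhoods of the sets $S$ in $V$, with the following property. For every compact $K\subset S$ there is $s_K$ such that $f_s(x)=f_S(x)$ for all $(s,x)$ in a neighbourhood of $[s_K,\infty)\times K$.
\end{definition}

The partition can always be refined. A composition $g_s\circ f_s$ of stabilizing families stabilizes, with the partition formed by the sets $S\cap f_S^{-1}(S')$, where $S'$ runs over the partition for $g_s$.

\begin{proposition}\label{family}
There are irreducible $3$-dimensional real algebraic cones $X,Y\subset\R^{24}$, of multiplicities $14$ and $11$, with smooth connected links $L,L'\subset\Sp^{23}$, and a smooth family of diffeomorphisms $\Phi_s$ of $\Sp^{23}$ such that $\Phi_s(L)=L'$ and both $\Phi_s$ and $\Phi_s^{-1}$ stabilize.
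\end{proposition}

\begin{proof}
a) \emph{The cones.} We use a variant of the example in \cite{FJS2}, which is based on the same real surface. Blow up two coordinate points of $\PP^2$. Let $E_1,E_2$ be the exceptional curves, $H$ the class of a line and $N$ the surface of real points, so that $\chi(N)=-1$. The class $3H-E_1-E_2$ is very ample, and $H$ and $H-E_1$ are base point free. Hence
$$4H-E_1-E_2\qquad\text{and}\qquad 4H-2E_1-E_2$$
define real embeddings in $\PP^{12}$ and $\PP^{10}$, of degrees $14$ and $11$. Let $X\subset\R^{13}$ and $Y\subset\R^{11}$ be the real affine cones. The complex cones are irreducible germs of dimension $3$, so they are the complexifications of $X$ and $Y$. Thus $m(X,0)=14$ and $m(Y,0)=11$.

The links are double covers $p\colon L\to N$ and $p'\colon L'\to N$. They are connected, because $E_2$ is embedded as a line. A general real line of $\PP^2$ is embedded with degree $4$, so its neighbourhood in $N$, a M\"obius band, lifts to both covers. Hence $L$ and $L'$ are connected non-orientable surfaces of Euler characteristic $-2$, and they are diffeomorphic.

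\medskip

b) \emph{A family $\phi_s\colon L\to L'$.} The three coordinate lines and the two exceptional curves cut $N$ into $5$ vertices, $10$ open edges and $4$ open pentagons. Up to changes of sign in a standard affine chart of $N$, each cell $S$ has the form
$$S=(0,\infty)^j\times\{0\}\subset U_S=(0,\infty)^j\times\R^{2-j}.$$
Both covers are trivial over $U_S$. So there is an odd Nash diffeomorphism $\phi_S\colon p^{-1}(U_S)\to p'^{-1}(U_S)$ with $p'\circ\phi_S=p$. Consider the closed discs
$$D_S(s)=\{(e^{sy_1},\dots,e^{sy_j},\kappa(s)z);\ \|y\|^2+\|z\|^2\le1\}\subset U_S.$$
For $\kappa=0$ these would be compact subsets of distinct cells. Hence we can choose a smooth function $\kappa>0$ such that the discs are pairwise disjoint for each $s\ge1$.

By the disc theorem \cite[Chapter 8, Section 3]{Hirsch}, any two embeddings of a finite disjoint union of closed discs in a connected non-orientable surface are ambient isotopic. So there is a diffeomorphism $\phi_1\colon L\to L'$ which equals $\phi_S$ on $p^{-1}(D_S(1))$ for every $S$. By the isotopy extension theorem, there is a smooth family of diffeomorphisms of $N$, starting at the identity, which takes each $D_S(1)$ onto $D_S(s)$. Let $\Psi_s$ and $\Psi_s'$ be its lifts to $L$ and $L'$ starting at the identity, and put
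$$\phi_s=\Psi_s'\circ\phi_1\circ\Psi_s^{-1}.$$
By uniqueness of path lifting, $\phi_s=\phi_S$ on $p^{-1}(D_S(s))$. Every compact subset of $S$ lies in the interior of $D_S(s)$ for all large $s$. Therefore, $\phi_s$ and $\phi_s^{-1}$ stabilize.

\medskip

c) \emph{The ambient family.} We use Klee's trick of two shears \cite{Klee}. Let $\nu\colon\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-4,4]$, with $|\nu'|\le1/2$. Fix $\delta>0$ such that the nearest point retraction $\Pi$ onto $L$ is Nash on the $5\delta$-neighbourhood of $L$. For $x\in\R^{13}\setminus0$ and $\hat x=x/\|x\|$, put
$$P_s(x)=\|x\|\,\nu\big(s\dist(\hat x,L)/\delta\big)\,\phi_s(\Pi(\hat x)),$$
understood as $0$ where the cut-off vanishes. This family stabilizes, to $\|x\|\phi_S(\Pi(\hat x))$ on the cone over $p^{-1}(S)$ and to $0$ outside $X$. Define $Q_s$ on $\R^{11}\setminus0$ in the same way from $\phi_s^{-1}$. On $(\R^{13}\times\R^{11})\setminus0$, put
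\begin{align*}
A_s(x,y)&=\Big(x,\ y+\nu\Big(\frac{\|y\|}{s\|x\|}\Big)P_s(x)\Big),\\
B_s(x,y)&=\Big(x+\nu\Big(\frac{\|x\|}{s\|y\|}\Big)Q_s(y),\ y\Big).
\end{align*}
Here $A_s$ is the identity on $\{\|y\|>4s\|x\|\}$, including $x=0$. For fixed $x\ne0$, the term added to $y$ has Lipschitz constant at most $1/2$ in $y$. So $A_s$ is a positively homogeneous diffeomorphism. On any compact subset of $\{x\ne0\}$, we have $A_s^{\pm1}(x,y)=(x,y\pm P_s(x))$ for large $s$. Hence $A_s$ and $A_s^{-1}$ stabilize. The same holds for $B_s$ and $B_s^{-1}$.

For $x\in L$ we have $A_s(x,0)=(x,\phi_s(x))=B_s(0,\phi_s(x))$. Identify $X$ with $X\times0$ and $Y$ with $0\times Y$. Then the diffeomorphisms
$$\Phi_s(\theta)=B_s^{-1}A_s(\theta)/\|B_s^{-1}A_s(\theta)\|$$
of $\Sp^{23}$ have the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Let $X,Y,L,L'$ and $\Phi_s$ be as in Proposition \ref{family}, and write $\Sp=\Sp^{23}$. A symmetric semialgebraic subset of $\Sp$ is the preimage of a semialgebraic set under $\theta\mapsto(\theta_i\theta_j)_{i,j}$. So we may assume that the sets $S$ of the partition for $\Phi_s$ are the sets on which certain even polynomials $\rho_1,\dots,\rho_l$ have prescribed signs ($+$, $-$ or $0$). Let $\Phi_S$ be the corresponding odd Nash mappings.

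Each $S$ is locally compact, so it has an exhaustion by compact sets $K_j$. Imposing the stabilization condition for $K_j$ only when $s\ge\max(j,s_{K_j})$, we have finitely many conditions on each bounded interval. This gives a continuous function $\varepsilon(s)>0$ such that, for every $S$ and every compact $K\subset S$,
\begin{equation}\label{stab}
\Phi_s=\Phi_S\text{ on the $\varepsilon(s)$-neighbourhood of $K$, for all large }s.
\end{equation}

The function
$$\Lambda(r)=\min\Big\{\log(1/r),\ \inf_{0<t\le r}\sqrt{\omega(t)/t}\Big\}$$
is non-increasing and tends to $\infty$ as $r\to0^+$. For a small $r_0>0$, choose a smooth function $s\colon(0,r_0)\to[1,\infty)$ which tends to $\infty$ as $r\to0^+$ so slowly that
\begin{equation}\label{slow}
\|D\Phi_{s(r)}^{\pm1}\|\le\Lambda(r),\qquad \varepsilon(s(r))\ge1/\Lambda(r),\qquad \|r\partial_r\Phi_{s(r)}\|\le1.
\end{equation}
To obtain it, regard $s$ as a function of $\log(1/r)$. Keep it equal to an integer $j$ until $\Lambda$ exceeds the bounds needed for $s\in[j,j+1]$, and then let it rise to $j+1$ with a sufficiently small slope.

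A mapping of $(r,\theta)$, or of $(r,\theta,y)$, will be called odd if it changes sign when $(r,\theta)$ is replaced by $(-r,-\theta)$. For $0<|r|<r_0$ and $\theta\in\Sp$, let $\varphi_0(r,\theta)$ be the odd mapping which equals $\Phi_{s(r)}(\theta)$ for $r>0$, and put
$$\beta(r,\theta)=\sum_{i=1}^l b(\rho_i(\theta),r^2).$$
Let $T$ be the closure of the graph of $\beta$ in $(-r_0,r_0)\times\Sp\times\R$.

\begin{claim}\label{glue}
There are an open neighbourhood $W$ of $T$ and an odd smooth mapping $F_0\colon W\to\Sp$ such that:
\begin{itemize}
\item $F_0(r,\theta,y)=\varphi_0(r,\theta)$ near each point of $T$ with $r\ne0$;
\item $F_0(r,\theta,y)=\Phi_S(\theta)$ near each point $(0,q,y_0)\in T$ with $q\in S$;
\item $F_0$ is analytic near $W\cap\{r=0\}$ and maps $W_L:=W\cap\{\theta\in L\}$ into $L'$.
\end{itemize}
\end{claim}

\begin{proof}
Let $z=(0,q,y_0)\in T$ with $q\in S$, and let $I=\{i;\ \rho_i(q)=0\}$. Near $q$, the set $S$ is given by the equations $\rho_i=0$, $i\in I$. Apply Lemma \ref{b}(ii) with $R=y_0+1$. At the points of the graph of $\beta$ close to $z$, we get $|\rho_i(\theta)|^k\le kr^2$ for $i\in I$. By the \L ojasiewicz inequality and continuity, there are $C,\alpha>0$ such that
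$$\dist(\theta,S)\le C|r|^\alpha\qquad\text{for all }(r,\theta,y)\in T\text{ close to }z.$$
In particular, those of these points with $r=0$ have $\theta\in S$. On the other hand, by \eqref{stab}, \eqref{slow} and the oddness of $\Phi_S$, near $(0,q)$ we have $\varphi_0(r,\theta)=\Phi_S(\theta)$ on the open set
$$\{r\ne0,\ \dist(\theta,S)<1/\log(1/|r|)\}.$$
Thus, at every point of $T$ close to $z$, the germ prescribed in the first two items is the germ of $\Phi_S(\theta)$.

The prescribed germs therefore form a section of the sheaf of smooth $\R^{24}$-valued mappings over the closed set $T$. A partition of unity extends it to a smooth mapping $F_0$. Each remaining requirement holds near every point of $T$; here we use that $\Phi_S=\Phi_s$ near $q$ for large $s$. So they all hold on a small neighbourhood $W$, which we take invariant under $(r,\theta,y)\mapsto(-r,-\theta,y)$.
\end{proof}

\begin{claim}\label{analytic}
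There are odd analytic mappings $F\colon W\to\Sp$ with $F(W_L)\subset L'$ and $F=F_0+r^4R$, where $R$ is smooth and arbitrarily small in the strong $C^1$ topology.
\end{claim}

\begin{proof}
We say ``small'' for ``arbitrarily small in the strong $C^1$ topology'', and we keep all mappings odd by taking odd parts. Lemma \ref{approx} gives an analytic mapping $F_1=F_0+r^4R_1$ into $\R^{24}$ with $R_1$ small. Let $\Pi'$ be the nearest point retraction onto $L'$ in $\R^{24}$. On $W_L$ we have $\Pi'\circ F_0=F_0$, and hence
$$\Pi'\circ F_1-F_1=r^4c,\qquad c=\int_0^1D\Pi'(F_0+\lambda r^4R_1)R_1\,d\lambda-R_1.$$
The mapping $c$ is small. It is analytic, since it is smooth and $r^4c$ is analytic.

Using an analytic tubular neighbourhood of $W_L$ and a cut-off function, both fixed in advance, extend $c$ to a small smooth mapping on $W$ which is analytic near $W_L$. Lemma \ref{approx}, with $\tau$ a polynomial equation of $L$, then gives a small analytic extension $\tilde c$ of $c$ to $W$. The mapping $F_2=F_0+r^4(R_1+\tilde c)$ is analytic and sends $W_L$ into $L'$. Take $F=F_2/\|F_2\|$. It has the required form by the same integral formula, applied to the retraction onto $\Sp$.
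\end{proof}

By Lemma \ref{b}(ii), $r^2\|d\beta\|$ is bounded wherever $\beta$ is bounded. So we can choose $R$ such that $\psi(r,\theta)=R(r,\theta,\beta(r,\theta))$ satisfies $\|\psi\|\le1$ and $\|d\psi\|\le r^{-2}$. Put
$$\varphi(r,\theta)=F(r,\theta,\beta(r,\theta))=\varphi_0(r,\theta)+r^4\psi(r,\theta),$$
and define
$$h(r\theta)=r\varphi(r,\theta),\qquad h(0)=0.$$
Since $\varphi$ is odd, this formula is consistent for both signs of $r$. Clearly $h$ preserves the norm and is analytic outside the origin.

\begin{claim}\label{modulus}
The germ $h$ is a homeomorphism satisfying (a) and (c), and $h^{-1}$ is analytic outside the origin.
\end{claim}

\begin{proof}
We have $d(r^4\psi)=O(r^2)$ and $\Lambda(r)\le\log(1/r)$. So for small $r>0$ and every vector $w$ tangent to $\Sp$, \eqref{slow} gives
$$\frac{\|w\|}{2\Lambda(r)}\le\|D_\theta\varphi(w)\|\le2\Lambda(r)\|w\|,\qquad\|r\partial_r\varphi\|\le2.$$
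Thus $\varphi(r,\cdot)$ is a covering of the simply connected sphere $\Sp$, hence an analytic diffeomorphism. It embeds the closed surface $L$ in the connected surface $L'$, so it maps $L$ onto $L'$. Therefore $h$ is a homeomorphism satisfying (a), and it is an analytic diffeomorphism outside the origin.

The same bounds give $\|Dh^{\pm1}(x)\|\le C\Lambda(\|x\|)$. Let $\|x\|\le\|x'\|$ and $t=\|x-x'\|>0$. If $t\ge\|x\|$, then $\|h^{\pm1}(x)-h^{\pm1}(x')\|\le\|x\|+\|x'\|\le3t$. If $t<\|x\|$, join $x$ to $x'$ by a circular arc followed by a radial segment. This path has length at most $3t$, and the norm exceeds $t$ along it. In both cases,
$$\|h^{\pm1}(x)-h^{\pm1}(x')\|\le C't\Lambda(t)\le C'\sqrt{t\,\omega(t)},$$
which is at most $\omega(t)$ for small $t$.
\end{proof}

\begin{claim}\label{arcs}
The germs $h$ and $h^{-1}$ are arc-analytic.
\end{claim}

\begin{proof}
Only arcs through the origin need to be considered. Such an arc can be written as $r(t)\theta(t)$, with $r$ and $\theta$ analytic, $\theta(t)\in\Sp$, $r(0)=0$ and $r\not\equiv0$. By Lemma \ref{b}(i), $\beta(r(t),\theta(t))$ extends analytically to $t=0$. So $(r,\theta,\beta(r,\theta))$ is an analytic curve in $T\subset W$. Hence $h(r\theta)=rF(r,\theta,\beta(r,\theta))$ is analytic in $t$.

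Now consider an arc $r(t)\theta^*(t)$ in the target. Since $\Phi_s^{-1}$ stabilizes, the point $q=\Phi_s^{-1}(\theta^*(0))$ does not depend on $s$ for large $s$. Let $S$ contain $q$. For a fixed large $s$ we have $\Phi_S=\Phi_s$ near $q$. So $\Phi_S$ is a local analytic diffeomorphism sending $q$ to $\theta^*(0)$. Choose analytic coordinates on $\Sp$ near these two points in which $\Phi_S$ is the identity. In these coordinates, put
$$\theta(t,\zeta)=\theta^*(t)+r(t)^2\zeta,\qquad\zeta\in\R^{23},$$
regarded as a point near $q$. Then
$$\rho_i(\theta(t,\zeta))=\rho_i(\theta(t,0))+r(t)^2w_i(t,\zeta),$$
with $w_i$ analytic and $w_i(t,0)=0$. By Lemma \ref{b}(i), $\beta(r(t),\theta(t,\zeta))$ is analytic near $(0,0)$. Let $y_0$ be its value there. Near the point $(0,q,y_0)\in T$, the analytic mapping $F$ is congruent to $\Phi_S(\theta)$ modulo $r^4$. So in our coordinates
$$\varphi(r(t),\theta(t,\zeta))=\theta^*(t)+r(t)^2\zeta+r(t)^4g(t,\zeta),$$
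with $g$ analytic near $(0,0)$. By the implicit function theorem, the equation $\zeta+r(t)^2g(t,\zeta)=0$ has an analytic solution $\zeta(t)$ with $\zeta(0)=0$. Thus $h^{-1}(r(t)\theta^*(t))=r(t)\theta(t,\zeta(t))$ is analytic.
\end{proof}

Claims \ref{modulus} and \ref{arcs} prove Theorem \ref{sharp}. \qed

\begin{remark}
{\rm By Theorem \ref{main}, the homeomorphism $h$ is neither Lipschitz nor subanalytic. Taking products with $\R^{d-3}$, we see that Corollary \ref{iff} holds in each fixed dimension $d\ge3$, for ambient as well as non-ambient homeomorphisms. Theorem \ref{main} holds in every dimension, but we make no claim of optimality for $d\le2$.}
\end{remark}

\end{document}
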